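\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ep}{\epsilon}
\newcommand{\lM}{\lambda_{\max}}
\newcommand{\lm}{\lambda_{\min}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title[Stable blow-up with a critical gradient term]{A stable blow-up profile for the nonlinear heat equation with a critical gradient term, for every $p>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

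\begin{document}

\begin{abstract}
We study $\partial_tu=\Delta u+\mu|\nabla u|^q+|u|^{p-1}u$ in $\R^N$, with $\mu>0$ and $q=2p/(p+1)$. For $p>3$, Tayachi and Zaag found a stable blow-up profile living on the scale $(T-t)^{1/2}|\log(T-t)|^{\beta}$, $\beta=(p+1)/[2(p-1)]$. They left the range $1<p\le3$ open, and conjectured that the final profile can be differentiated. We settle both questions, in all dimensions. For every $p>1$, the profile is produced by all large multiples of any nonnegative function with a strict, nondegenerate global maximum. We improve the rate of convergence and describe $u$ and $\nabla u$ in a full space-time neighborhood of the singularity. Finally, every solution which converges to the profile, at whatever rate, satisfies these estimates and is stable.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This paper is concerned with the Cauchy problem
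\begin{equation}\label{eq}
\partial_tu=\Delta u+\mu|\nabla u|^q+|u|^{p-1}u,\qquad u(\cdot,0)=u_0\in W^{1,\infty}(\R^N),
\end{equation}
where $N\ge1$ and
\begin{equation}\label{par}
\mu>0,\qquad p>1,\qquad q=\frac{2p}{p+1}\in(1,2).
\end{equation}
It has a unique maximal solution, whose $L^\infty$ norm blows up if the existence time $T$ is finite. The exponent $q$ is critical in the sense that the equation is invariant under
\begin{equation}\label{scal}
u(x,t)\mapsto \ell^{\frac2{p-1}}u(x_0+\ell x,\,t_0+\ell^2t),\qquad \ell>0.
\end{equation}

When $\mu=0$, the stable profile is a function of $x/\sqrt{(T-t)|\log(T-t)|}$; see \cite{FK,HV,BK,MZ97}. The same profile persists for $q<2p/(p+1)$; see \cite{EZ,AZ,Bo}. The equation with $\mu<0$ goes back to \cite{CW}, and in the critical case it can have exact self-similar blow-up \cite{STW}. For an exponential source with a quadratic gradient term, see \cite{GNZ}.

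The case \eqref{par} was treated by Tayachi and Zaag \cite{TZ} under the restriction $p>3$. Set
\begin{equation}\label{prof}
\varphi^0(z)=(p-1+b|z|^2)^{-\frac1{p-1}},\qquad \beta=\frac{p+1}{2(p-1)},
\end{equation}
\begin{equation}\label{defb}
b=\frac12(p-1)^{\frac{p-2}{p-1}}\left(\frac{(4\pi)^{N/2}(p+1)^2N}{\mu\,p\int_{\R^N}|y|^qe^{-|y|^2/4}dy}\right)^{\frac{p+1}{p-1}}.
\end{equation}
They constructed a stable solution such that, for some $a\in\R^N$,
\begin{equation}\label{P}
(T-t)^{\frac1{p-1}}u\big(a+z\sqrt{T-t}\,|\log(T-t)|^\beta,t\big)\to\varphi^0(z)\quad\text{in }L^\infty(\R^N_z)\text{ as }t\to T.
\end{equation}
Their error bound is $|\log(T-t)|^{-\min(\frac2{p-1},\frac{p-3}{2(p-1)})+\varepsilon}$. They also found an equivalent of $u(x,T)$ and an upper bound for $|\nabla u(x,T)|$. They conjectured that this equivalent can be differentiated, and stated the case $1<p\le3$ as an open question. As far as we know, neither question has been answered since.

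To state our results, we introduce the rate
\[
\omega(s)=s^{-\frac2{p-1}}\ \text{ if }p>3,\qquad \omega(s)=\frac{\log s}s\ \text{ if }1<p\le3.
\]

\begin{theorem}[Blow-up profile for all $p>1$]\label{th1}
Assume \eqref{par}. Let $0\le\phi\in W^{1,\infty}(\R^N)$ be $C^2$ near a point $x_0$, with $D^2\phi(x_0)$ negative definite and $\sup_{|x-x_0|\ge r}\phi<\phi(x_0)$ for all $r>0$. For every large enough $A$, the solution of \eqref{eq} with $u_0=A\phi$ blows up at a finite time $T$, and there is $a\in\R^N$ such that the following holds.
\begin{itemize}
\item[(i)] As $t\to T$, with $s=-\log(T-t)$,
\[
\Big\|(T-t)^{\frac1{p-1}}u\big(a+z\sqrt{T-t}\,s^\beta,t\big)-\varphi^0(z)\Big\|_{W^{1,\infty}(\R^N_z)}=O(\omega(s)).
\]
\item[(ii)] Both $u$ and $\nabla u$ blow up at $a$, and both are bounded on $\{|x-a|\ge r\}\times[0,T)$ for every $r>0$. Moreover,
\[
\|\nabla u(t)\|_{L^\infty}\sim\|\nabla\varphi^0\|_{L^\infty}\big[(T-t)|\log(T-t)|\big]^{-\beta}.
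\]
\item[(iii)] The solution is positive near $(a,T)$. Put $D=|x-a|^2+T-t$ and $\sigma=-\log D$. As $(x,t)\to(a,T)$,
\begin{align*}
u^{1-p}&=(p-1)(T-t)+b\sigma^{-2\beta}\Big(|x-a|^2-2N(T-t)+O\big(\omega(\sigma)D\big)\Big),\\
\nabla(u^{1-p})&=2b\sigma^{-2\beta}\Big(x-a+O\big(\omega(\sigma)\sqrt D\big)\Big).
\end{align*}
\item[(iv)] As $t\to T$, $u(t)$ converges to some $u^*$ in $C^1(\{|x-a|\ge r\})$ for every $r>0$. As $x\to a$, with $\sigma=2|\log|x-a||$,
\[
u^*(x)=\left(\frac{b|x-a|^2}{\sigma^{2\beta}}\right)^{-\frac1{p-1}}\big(1+O(\omega(\sigma))\big),\qquad
\nabla u^*(x)=-\frac{2u^*(x)}{(p-1)|x-a|}\left(\frac{x-a}{|x-a|}+O(\omega(\sigma))\right).
\]
\end{itemize}
\end{theorem}

\begin{rem}
For $p>3$, item (i) improves the rate of \cite{TZ}: our exponent $2/(p-1)$ has no $\varepsilon$ loss and does not degenerate as $p\to3$. Also, the derivative is taken in $z$ rather than in $y=s^\beta z$, which gains a further factor $s^\beta$ for the gradient. We do not claim that $\omega$ is optimal.
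\end{rem}

\begin{rem}
For $\mu=0$, space-time profiles in the spirit of (iii) are proved in \cite{So,CS} for radially decreasing solutions, and the final profile of the gradient is obtained in \cite{DGZ}. Slowly varying anisotropic data are treated in \cite{EGKS}.
\end{rem}

Our second result requires no information on the solution other than \eqref{P}.

\begin{theorem}[Stability of every solution having the profile]\label{th2}
Assume \eqref{par}. Let $\hat u$ be a solution of \eqref{eq}, with initial data $\hat u_0$, which satisfies \eqref{P} at some $(\hat T,\hat a)$. Then $\hat u$ satisfies (i)--(iv) at $(\hat T,\hat a)$. Furthermore, for all $u_0$ in a $W^{1,\infty}$ neighborhood of $\hat u_0$, the solution satisfies (i)--(iv) at some $(T(u_0),a(u_0))$, and $(T(u_0),a(u_0))\to(\hat T,\hat a)$ as $u_0\to\hat u_0$.
\end{theorem}

\begin{rem}
Theorem \ref{th2} applies to the solutions of Theorem \ref{th1} and to those of \cite{TZ}. Hence (iv) proves the conjecture of \cite{TZ} for the solutions constructed there. The stability results of \cite{TZ} assume quantitative weighted bounds on $\hat u$. For $\mu=0$, a stability theorem that does not rely on a construction is given in \cite{FMZ}.
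\end{rem}

Let us describe the method. In \cite{TZ}, the stable part of the error is measured with the weight $1+|y|^3$ up to $|y|\sim s^\beta$. It is at best of size $s^{-2\beta-1}$ in that norm, and smallness at $|y|\sim s^\beta$ then forces $\beta<1$, that is, $p>3$. We do not linearize around $\varphi^0$. We analyze the region $|y|=O(1)$ in a Gaussian space, as in \cite{FK,HV}. We select the blow-up time and point by a degree argument, as in \cite{MZ97,TZ}; see also \cite{Br,BK}. We then carry the information outwards by comparison, an idea used in \cite{HV,Br,So,CS}. Three observations make this work for all $p>1$.
\begin{itemize}
\item[-] The nonlinear terms have a sign. Since $q<2$, a one-sided bound on the solution is then enough to close the Gaussian energy estimate.
\item[-] The neutral modes form a symmetric matrix. Its extreme eigenvalues are, up to small errors, a subsolution and a supersolution of the same scalar equation. This controls the nonradial neutral modes, which are absent from the case $N=1$ written out in \cite{TZ}.
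\item[-] In the equation for $u^{1-p}$, the gradient terms are $O((T-t)^{-q/2})$ at a fixed $x\neq a$, which is integrable in time. A single barrier therefore carries estimates from $|y|=O(1)$ to the final profile without loss.
\end{itemize}

Multiplying $u$ by $\nu^{1/(p-1)}$ turns the next equation into \eqref{eq} with $\mu=\nu^{-1/(p+1)}$. We thus obtain the following statement, proved in \cite{TZ} for $3/2<q<2$.

\begin{coro}[Perturbed viscous Hamilton--Jacobi equation]
For all $1<q<2$, $p=q/(2-q)$ and $\nu>0$, the equation $\partial_tu=\Delta u+|\nabla u|^q+\nu|u|^{p-1}u$ has stable single point blow-up solutions, described by (i)--(iv) up to a constant factor.
\end{coro}

Section \ref{s2} derives the profile formally, and Section \ref{s3} sets up the problem. Section \ref{s4} produces solutions with the right behavior for $|y|=O(1)$. Section \ref{s5} deduces (i)--(iv) from that behavior and completes the proof of Theorem \ref{th1}. Theorem \ref{th2} is proved in Section \ref{s6}.

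\section{A formal approach}\label{s2}

The approximations made in this section serve only as motivation. The definitions and the numbered formulas are exact, and will be used later.

\subsection{Inner expansion}
Given $(T,a)$, we use the similarity variables of \cite{GK}:
\begin{equation}\label{sim}
w(y,s)=(T-t)^{\frac1{p-1}}u(x,t),\qquad y=\frac{x-a}{\sqrt{T-t}},\qquad s=-\log(T-t).
\end{equation}
Let $\kappa=(p-1)^{-1/(p-1)}$ and $v=\kappa-w$. Then \eqref{eq} becomes
\begin{equation}\label{eqv}
\partial_sv=\cL v-\cN,\qquad \cL=\Delta-\tfrac12y\cdot\nabla+1,\qquad \cN=B(v)+\mu|\nabla v|^q,
\end{equation}
where $B(v)=|w|^{p-1}w-\kappa^p-p\kappa^{p-1}(w-\kappa)$. Let $\rho(y)=(4\pi)^{-N/2}e^{-|y|^2/4}$. As in \cite{TZ}, try $v\approx\ep(s)(|y|^2-2N)$ and project on this function in $L^2_\rho$. This gives $\ep'=-c_0\ep^q$, and leads us to define
\begin{equation}\label{defep}
c_0=\frac{\mu\,2^{q-2}q}N\int_{\R^N}|y|^q\rho,\qquad k=(q-1)c_0,\qquad \ep(s)=(ks)^{-2\beta}.
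\end{equation}
Since $2\beta(q-1)=1$, we have
\begin{equation}\label{ids}
\ep^{1-q}=ks,\qquad \ep^{2-q}=(ks)^{-\frac2{p-1}},\qquad \frac{(p-1)^2}\kappa\,\ep(s)=bs^{-2\beta}.
\end{equation}
The neglected terms have relative size $\ep^{q-1}+\ep^{2-q}$, whose time average is $O(\omega)$.

\subsection{Outer expansion and matching}
Where $u>0$, the function $U=u^{1-p}$ solves
\begin{equation}\label{eqU}
\partial_tU=\Delta U-(p-1)-F(U,\nabla U),\qquad F(U,P)=\frac p{p-1}\frac{|P|^2}U+\mu(p-1)^{1-q}\frac{|P|^q}{U^{q/2}}.
\end{equation}
Dropping $\Delta U$ and $F$ for $|y|\gg1$ gives $U\approx(p-1)(T-t)+U(x,T)$. Matching with the inner expansion at $|y|\sim1$ gives $U(x,T)\approx b|x-a|^2\,\big|\log|x-a|^2\big|^{-2\beta}$. This suggests (iii).

\section{Formulation of the problem}\label{s3}

We write $B_L$ for the ball of radius $L$ centered at $0$, and $f\asymp g$ for $cg\le f\le Cg$. We use the following classical facts.

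\begin{itemize}
\item[(S1)] Problem \eqref{eq} is locally well posed in $W^{1,\infty}$. The local existence time and the local bound depend only on $\|u_0\|_{W^{1,\infty}}$, and $u(t)$ depends continuously on $u_0$. A solution can be continued as long as it is bounded. For $t>0$, $u$ and $\nabla u$ are $C^{2,1}$, and $D^2u$ is bounded locally in time. The comparison principle holds for functions which are bounded together with their gradients. See \cite{QS} and the references in \cite[Section 1]{TZ}.
\item[(S2)] If $u$ solves the equation in $B_1\times(-1,0]$ and $|u|\le K$, then the $C^{1/2,1/4}$ norms of $u$ and $\nabla u$ on $B_{1/2}\times[-\frac12,0]$ are bounded by $C(K)$. This follows from the interior gradient bound of \cite[Ch.~V, \S3]{LSU} and the linear $L^r$ estimates.
\item[(S3)] Suppose $|\partial_sZ-\Delta Z|\le K(|Z|+|\nabla Z|)+K'$ in $B_{2L}\times(0,\theta]$, with $\theta\le1$. Then
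\[
\|Z(\theta)\|_{L^\infty(B_L)}\le C(K,L)\Big(\sup_s\|Z(s)\|_{L^2(B_{2L})}+K'+\|Z(0)\|_{L^\infty(B_{2L})}\Big).
\]
If $\theta=1$, the last term can be omitted and the left side can be replaced by $\|Z(1)\|_{W^{1,\infty}(B_L)}$. See \cite[Ch.~III, \S\S8, 11]{LSU}.
\end{itemize}

Let $\|\cdot\|$ be the norm of $L^2_\rho$, and $\|f\|_1^2=\|f\|^2+\|\nabla f\|^2$. The operator $\cL$ is self-adjoint in $L^2_\rho$. Its eigenvalues are $1-j/2$, $j\ge0$, with Hermite polynomials of degree $j$ as eigenfunctions. For a symmetric matrix $M$, put $Q_M(y)=y\cdot My-2\tr M$. We decompose
\begin{equation}\label{dec}
v=\Pi+v_-,\qquad \Pi=v_0(s)+v_1(s)\cdot y+Q_{M(s)},
\end{equation}
where $v_-$ is orthogonal to all polynomials of degree at most $2$. Then
\begin{equation}\label{gap}
\|\nabla v_-\|^2\ge\tfrac32\|v_-\|^2,\qquad \xi\cdot M\xi=\tfrac18\int v\,\big((\xi\cdot y)^2-2\big)\rho\quad\text{for }|\xi|=1.
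\end{equation}
We write $v_+=(v_0,v_1)\in\R^{1+N}$ and $\zeta=v-Q_M$. The extreme eigenvalues of $M$ are $\lm\le\lM$, and $|M|$ is its operator norm.

The following property links the two halves of the proof.

\begin{defi}[Inner behavior]\label{inner}
A solution $u$ on $[0,T)$ has the \emph{inner behavior} at $(T,a)$ if it is bounded from below and, in the variables \eqref{sim}:
\begin{itemize}
\item[(a)] there are $R,c>0$ such that $v(y,s)\ge c\,\ep(s)$ for $|y|\ge R$ and $s$ large;
\item[(b)] for each $L$, $\ \|v(s)-\ep(s)(|y|^2-2N)\|_{W^{1,\infty}(B_L)}=O(\ep(s)\omega(s))$ as $s\to\infty$.
\end{itemize}
\end{defi}

Adding a constant to $s$ multiplies $\ep(s)$ by $1+O(1/s)$, and $1/s=O(\omega(s))$. So the inner behavior is unaffected by such a shift, and it is invariant under \eqref{scal}.

\section{Existence}\label{s4}

\subsection{Proof of the existence assuming technical results}

It is convenient to describe the initial data by sequences.

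\begin{defi}[Choice of the initial data]\label{adm}
Let $W_n\in W^{1,\infty}(\R^N)$, $0<\ep_n\to0$ and $f_n=(\kappa-W_n)/\ep_n$. The sequence $(W_n,\ep_n)$ is \emph{admissible} if there are a positive definite matrix $H$ and constants $C_0,R_0>0$, $\eta\in(0,1]$ such that, for large $n$:
\begin{itemize}
\item[(A1)] $W_n\ge-\kappa/4$ and $|\nabla W_n|\le C_0$;
\item[(A2)] $|f_n|+|\nabla f_n|\le C_0(1+|y|)^3$, and $f_n\to Q_H$ in $W^{1,\infty}_{\rm loc}$;
\item[(A3)] $f_n\ge\eta$ for $|y|\ge R_0$.
\end{itemize}
\end{defi}

\begin{prop}[Existence of solutions with the inner behavior]\label{main}
Let $(W_n,\ep_n)$ be admissible. For $n$ large, the solution $u_n$ of \eqref{eq} with data $W_n$ has the inner behavior at some $(T,a)$ with $|T-1|+|a|\le1$.
\end{prop}

Fix $\Lambda>1$ with $2\Lambda^{-1}I\le H\le\frac12\Lambda I$. Fix $R\ge R_0+1$ with $R^2/\Lambda-2N\Lambda\ge2$. We shall choose $\delta>0$ small, and then $n$ large. Until the solution has been selected, constants may depend on $H,C_0,\Lambda,R,\eta$, but not on $\delta$ or $n$.

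Define $s_0$ by $\ep(s_0)=\ep_n$. To each $d=(d_0,d_1)\in\R^{1+N}$ with $|d|\le2\delta$ we associate
\begin{equation}\label{Ta}
a=\tfrac12H^{-1}d_1,\qquad T=1+\frac{p-1}\kappa\,\ep_n\,(a\cdot Ha-d_0).
\end{equation}
Let $w$ and $v$ be obtained from $u_n$ by \eqref{sim} with this $(T,a)$, where $s$ is shifted by a constant so that $t=0$ corresponds to $s=s_0$. Equation \eqref{eqv} is unchanged. Note that $|a|\le1/2$ and $|T-1|\le1/2$ for $\delta$ small and $n$ large.

\begin{defi}[The shrinking set]\label{shr}
We say that $v(s)\in\cV(s)$ if, with $\ep=\ep(s)$,
\[
|v_+|\le\delta\ep,\qquad \|v_-\|_1\le\delta\ep,\qquad \Lambda^{-1}\ep I\le M\le\Lambda\ep I,\qquad \inf_{\R^N}v\ge-(2N\Lambda+2)\ep.
\]
\end{defi}

The next three results are proved in Subsection \ref{tech}.

\begin{lem}[Properties of the initial data]\label{init}
Let $\delta$ be small. As $n\to\infty$, uniformly for $|d|\le2\delta$,
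\[
v(\cdot,s_0)/\ep_n\to Q_H+d_0+d_1\cdot y
\]
in the norm $\|\cdot\|_1$ and locally uniformly. For $n$ large, $v(y,s_0)\ge\frac\eta2\ep_n$ when $|y|\ge R$, and all the inequalities of Definition \ref{shr}, except possibly the first, hold strictly at $s_0$.
\end{lem}

\begin{prop}[Reduction to a finite dimensional problem]\label{red}
Let $\delta$ be small and $n$ large. Suppose that $|d|\le2\delta$ and $v(s)\in\cV(s)$ on $[s_0,s_1]$. Then:
\begin{itemize}
\item[(i)] all the inequalities of Definition \ref{shr}, except possibly the first, are strict at $s_1$;
\item[(ii)] if $|v_+(s_1)|=\delta\ep(s_1)$, then $\frac d{ds}|v_+|>0$ at $s_1$.
\end{itemize}
\end{prop}

\begin{prop}[Behavior of trapped solutions]\label{refine}
In the same setting, if $v(s)\in\cV(s)$ for all $s\ge s_0$, then $u_n$ has the inner behavior at $(T,a)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{main}]
Suppose that no $d$ gives a trapped solution. Let $s_*(d)$ be the first $s\ge s_0$ at which $|v_+(s)|\ge\delta\ep(s)$. By Lemma \ref{init} and Proposition \ref{red}(i), the solution stays in $\cV(s)$, and in particular exists, as long as $|v_+|\le\delta\ep$. Hence $s_*(d)$ is well defined and finite.

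All the functions $v$ are rescalings of the same solution $u_n$, so $v_+$ is continuous in $(d,s)$. If $|v_+(s_0)|>\delta\ep_n$, then $s_*=s_0$ near $d$. Otherwise $|v_+|<\delta\ep$ before $s_*$, and $|v_+|>\delta\ep$ just after $s_*$, by Proposition \ref{red}(ii) and because $\ep$ decreases. In both cases $s_*$ is continuous at $d$.

Thus $d\mapsto v_+(s_*)/|v_+(s_*)|$ maps the ball $\{|d|\le2\delta\}$ continuously into the unit sphere. When $|d|=2\delta$, Lemma \ref{init} gives $s_*=s_0$ and $v_+(s_0)\cdot d>0$. The map therefore has degree one on the boundary, which is impossible. So some $d$ gives a trapped solution, and Proposition \ref{refine} concludes the proof.
\end{proof}

\begin{prop}[The data of Theorem \ref{th1}]\label{large}
For $\phi$ as in Theorem \ref{th1} and $A$ large, the solution with data $A\phi$ has the inner behavior.
\end{prop}

\begin{proof}
It suffices to prove this for large $n$ along an arbitrary sequence $A_n\to\infty$. Let $H=-\kappa D^2\phi(x_0)/(2\phi(x_0))$. By the intermediate value theorem there are $\ell_n\to0$ with
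\[
\ell_n^{2/(p-1)}A_n\phi(x_0)=\kappa+2\ell_n^2\tr H.
\]
Put $W_n(y)=\ell_n^{2/(p-1)}A_n\phi(x_0+\ell_ny)$ and $\ep_n=\ell_n^2$. Then
\[
f_n(y)=-2\tr H+(\kappa+2\ell_n^2\tr H)\,\frac{\phi(x_0)-\phi(x_0+\ell_ny)}{\ell_n^2\,\phi(x_0)}.
\]
The hypotheses on $\phi$ imply, on all of $\R^N$,
\[
c\min(|x-x_0|^2,1)\le\phi(x_0)-\phi(x)\le C|x-x_0|^2,\qquad |\nabla\phi(x)|\le C|x-x_0|.
\]
Together with Taylor's formula, this gives (A1)--(A3). Now apply Proposition \ref{main} and \eqref{scal}.
\end{proof}

\subsection{Proof of the technical results}\label{tech}

\subsubsection{Preparation of the initial data}

\begin{proof}[Proof of Lemma \ref{init}]
We have
\[
\frac{v(y,s_0)}{\ep_n}=T^{\frac1{p-1}}f_n(\sqrt T\,y+a)-\kappa\,\frac{T^{\frac1{p-1}}-1}{\ep_n}.
\]
By \eqref{Ta}, the last term, with its sign, tends to $d_0-a\cdot Ha$. Also $Q_H(y+a)=Q_H(y)+d_1\cdot y+a\cdot Ha$. The convergence follows from (A2) and dominated convergence. For $|y|\ge R$, (A3) gives $v/\ep_n\ge\eta-C\delta-o(1)\ge\eta/2$. The remaining claims follow, since $Q_H\ge-N\Lambda$.
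\end{proof}

\subsubsection{Dynamics of the different components}
The next lemma is used both here and in Section \ref{s6}. Its only assumption is
\begin{equation}\label{bd}
-\kappa\le w\le2\kappa,\qquad |\nabla w|\le K.
\end{equation}
As a function of $w$, $B$ vanishes at $\kappa$ and has derivative $p(|w|^{p-1}-\kappa^{p-1})$. Hence \eqref{bd} implies
\begin{equation}\label{sign}
0\le B(v)\le Cv^2,\qquad 0\le\cN\le C(|v|^q+|\nabla v|^q).
\end{equation}
Let $P$ be any polynomial. At each point, either $|v|\le2|P|$ or $|v|\le2|v-P|$, and likewise for the gradients. Since $v$ and $\nabla v$ are bounded, this gives
\begin{equation}\label{split}
B(v)\le C(P^2+|v-P|^q),\qquad \cN\le C\big(|P|^q+|\nabla P|^q+|v-P|+|\nabla(v-P)|\big).
\end{equation}
Finally, since $q<2$, H\"older's inequality gives
\begin{equation}\label{hol}
\int(1+|y|)^2|f|^q\rho\le C\|f\|^q.
\end{equation}

\begin{lem}\label{dyn}
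Let $v$ solve \eqref{eqv} and satisfy \eqref{bd} on $[s_0,s_1]$. The following holds, with constants depending on $K$.
\begin{itemize}
\item[(i)] (Nonnegative modes) $\ |v_0'-v_0|+|v_1'-\frac12v_1|+|M'|\le C\|v\|_1^q$.
\item[(ii)] (Negative part) There are $\nu_0,c>0$ such that $E=\|v_-\|^2+\nu_0\|\nabla v_-\|^2$ satisfies
\[
E'\le-cE+C\|\Pi\|^{2q}+2J,\qquad\text{where }\ J=\int_{\{v_-<0\}}\cN\,|v_-|\,\rho.
\]
\item[(iii)] (Extreme eigenvalues) Let $\cR=|M|^{q-1}\|\zeta\|_1+\|\zeta\|_1^q+|M|^2$. For almost every $s$,
\[
\lM'\le-c_0\lM^q+C\cR\ \text{ if }\lM=|M|>0,\qquad \lm'\ge-c_0\lm^q-C\cR\ \text{ if }\lm>0.
\]
\item[(iv)] (Local estimates) For $s\ge s_0+1$,
\[
\|\zeta(s)\|_{W^{1,\infty}(B_L)}\le C_L\sup_{[s-1,s]}\big(\|\zeta\|+\|v\|_1^q\big).
\]
For $s\le s_0+1$,
\[
\|\zeta(s)\|_{L^\infty(B_L)}\le C_L\sup_{[s_0,s]}\big(\|\zeta\|+\|v\|_1^q\big)+C_L\|\zeta(s_0)\|_{L^\infty(B_{2L})}.
\]
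\end{itemize}
\end{lem}

\begin{proof}
(i) Project \eqref{eqv}, and use \eqref{sign} and \eqref{hol}.

(ii) Test \eqref{eqv} with $v_-$. By \eqref{gap} and $\cN\ge0$,
\[
\frac d{ds}\|v_-\|^2=-2\|\nabla v_-\|^2+2\|v_-\|^2-2\int\cN v_-\rho\le-\frac23\|\nabla v_-\|^2+2J.
\]
Next, test with $(1-\cL)v_-$. Using \eqref{split} with $P=\Pi$, and then \eqref{gap},
\[
\frac d{ds}\|\nabla v_-\|^2\le-2\|(1-\cL)v_-\|^2+2\|\nabla v_-\|^2+2\|\cN\|\,\|(1-\cL)v_-\|\le C\|\nabla v_-\|^2+C\|\Pi\|^{2q}.
\]
Add $\nu_0$ times the second inequality to the first, with $\nu_0$ small.

(iii) Let $\lambda$ be $\lM$ or $\lm$. It is locally Lipschitz. Where it is differentiable, $\lambda'=\xi\cdot M'\xi$ for a corresponding unit eigenvector $\xi$, because $\lambda(s')-\xi\cdot M(s')\xi$ has an extremum at $s'=s$. We have $\nabla v=2My+\nabla\zeta$, so
\[
\big||\nabla v|^q-|2My|^q\big|\le C\big(|My|^{q-1}|\nabla\zeta|+|\nabla\zeta|^q\big).
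\]
Combining this with \eqref{gap}, \eqref{hol} and the first bound in \eqref{split} for $P=Q_M$, we get
\[
\lambda'=-\frac{\mu2^q}8\int|My|^q\big((\xi\cdot y)^2-2\big)\rho+O(\cR).
\]
Now $((\xi\cdot y)^2-2)\rho=-2\partial_\xi((\xi\cdot y)\rho)$ and $\partial_\xi|My|^q=q\lambda^2(\xi\cdot y)|My|^{q-2}$. An integration by parts gives
\[
\lambda'=-\mu2^{q-2}q\,\lambda^2\int(\xi\cdot y)^2|My|^{q-2}\rho+O(\cR).
\]
In the first case of (iii), $|My|\le\lambda|y|$. In the second, $|My|\ge\lambda|y|$. Since $q-2<0$ and $\int(\xi\cdot y)^2|y|^{q-2}\rho=\frac1N\int|y|^q\rho$, both inequalities follow.

(iv) We have $\partial_s\zeta=\cL\zeta-\cN-Q_{M'}$. By (i), and \eqref{split} with $P=Q_M$,
\[
|\partial_s\zeta-\Delta\zeta|\le C_L\big(|\zeta|+|\nabla\zeta|+\|v\|_1^q\big)\quad\text{on }B_{2L}.
\]
Apply (S3).
\end{proof}

\subsubsection{Reduction to a finite dimensional problem}

\begin{proof}[Proof of Proposition \ref{red}]
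We first check \eqref{bd}. Comparing $u_n$ with the spatially constant solution starting from $-\kappa/4$, we get
\begin{equation}\label{below}
u_n(x,t)\ge-\kappa\,(4^{p-1}-t)^{-\frac1{p-1}}.
\end{equation}
Since $T<4^{p-1}$ for $n$ large, this gives $w\ge-\kappa$. The last condition in Definition \ref{shr} gives $w\le2\kappa$. The bound on $\nabla w$, uniform in $n$, follows from (A1) and (S1) for short times, and from (S2) and \eqref{scal} afterwards. So Lemma \ref{dyn} applies. Moreover, $\|v\|_1\le C\ep$ and $\|\zeta\|_1\le C\delta\ep$.

\medskip
{\bf Step 1: The negative part.} On $\{v_-<0\}$ we have $|v_-|=\Pi-v\le C\ep(1+|y|)^2$, by the lower bound on $v$. By \eqref{sign},
\[
\cN\le C\ep^q(1+|y|)^{2q}+C\big(|v_-|^q+|\nabla v_-|^q\big).
\]
Hence, by \eqref{hol} and Young's inequality,
\[
2J\le C\ep^q\|v_-\|+C\ep\|v_-\|_1^q\le\frac c2E+C\ep^{2q}+C\ep^{\frac2{2-q}}.
\]
As $q(2-q)\le1$, we have $2/(2-q)\ge2q$. Therefore $E'\le-\frac c2E+C\ep^{2q}$. Since $\ep'/\ep=-2\beta/s$ is small,
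\begin{equation}\label{Eb}
E(s)\le e^{-\frac c2(s-s_0)}E(s_0)+C\ep(s)^{2q}.
\end{equation}
By Lemma \ref{init}, $E(s_0)=o(\ep_n^2)$. So $\sup_{[s_0,s_1]}E/\ep^2\to0$ as $n\to\infty$, uniformly in $d$ and $s_1$. In particular $\|v_-\|_1<\delta\ep$.

\medskip
{\bf Step 2: The null modes.} Here $\cR\le C(\delta+\ep_n^{2-q})\ep^q$. For $\delta$ small and $n$ large, Lemma \ref{dyn}(iii) gives
\begin{align*}
(\lM^{1-q})'&\ge k-C(\delta+\ep_n^{2-q})\ge\Lambda^{1-q}k=\big((\Lambda\ep)^{1-q}\big)',\\
(\lm^{1-q})'&\le k+C(\delta+\ep_n^{2-q})\le\Lambda^{q-1}k=\big((\ep/\Lambda)^{1-q}\big)'.
\end{align*}
So the strict inequalities $\ep/\Lambda<\lm\le\lM<\Lambda\ep$, which hold at $s_0$, persist.

\medskip
{\bf Step 3: The lower bound.} By Lemmas \ref{dyn}(iv) and \ref{init}, $|\zeta|\le C\delta\ep\le\ep$ on $\overline{B_R}$. Thus $v\ge-(2N\Lambda+1)\ep$ on $B_R$, and $v\ge\ep$ on $|y|=R$ by the choice of $R$. The function $\underline v=\frac\eta2\ep(s)$ is a subsolution of \eqref{eqv}, since
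\[
\underline v'-\underline v+B(\underline v)\le-\underline v+C\underline v^2\le0.
\]
It lies below $v$ on $|y|=R$, and also for $s=s_0$, $|y|\ge R$. By comparison,
\begin{equation}\label{ext}
v(y,s)\ge\tfrac\eta2\ep(s)\qquad\text{for }|y|\ge R.
\end{equation}
This completes the proof of (i).

\medskip
{\bf Step 4: Transverse crossing.} If $|v_+|=\delta\ep$, Lemma \ref{dyn}(i) gives $|v_+|'\ge\frac12\delta\ep-C\ep^q$, which is positive for $n$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{refine}]
Constants may now depend on the solution. By \eqref{below}, $u_n$ is bounded from below on $[0,T)$, and \eqref{ext} is property (a).

By \eqref{Eb}, $\|v_-\|_1\le C\ep^q$. Since $v_+$ is bounded, we can integrate the equations of Lemma \ref{dyn}(i) from $+\infty$, which gives $|v_+|\le C\ep^q$. Hence $\|\zeta\|_1\le C\ep^q$. Using $q^2\ge2q-1$ and \eqref{ids},
\[
\cR\le C(\ep^{2q-1}+\ep^2)\le C\ep^q\big(s^{-1}+s^{-\frac2{p-1}}\big).
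\]
Integrating the inequalities of Lemma \ref{dyn}(iii), we find
\[
ks-Cs\,\omega(s)\le\lM^{1-q}\le\lm^{1-q}\le ks+Cs\,\omega(s).
\]
Thus $M=\ep\,(I+O(\omega))$. Finally, Lemma \ref{dyn}(iv) gives $\|\zeta\|_{W^{1,\infty}(B_L)}\le C_L\ep^q=O(\ep/s)$. This proves (b).
\end{proof}

\section{Single point blow-up and final profile}\label{s5}

In view of Proposition \ref{large}, Theorem \ref{th1} is a consequence of the following result.

\begin{prop}\label{outer}
A solution which has the inner behavior at $(T,a)$ satisfies (i)--(iv).
\end{prop}

We take $a=0$ and write $\tau=T-t$, $y=x/\sqrt\tau$. Constants may depend on the solution. Fix a smooth positive function $g$ on $\R^N\setminus\{0\}$, equal to $|x|^2\,|\log|x|^2|^{-2\beta}$ near $0$ and constant for large $|x|$, and set $g(0)=0$. Then
\[
g\le C|x|^2,\qquad |x||\nabla g|+|x|^2|\Delta g|\le Cg.
\]
For $\nu\in[q,2)$ and $L\ge1$, let $\chi=(L/|y|)^{2-\nu}$, viewed as a function of $(x,t)$. On $\{|y|\ge L\}$,
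\begin{equation}\label{chi}
0<\chi\le1,\qquad |x||\nabla\chi|+|x|^2|\Delta\chi|\le C,\qquad \partial_t\chi=-\Big(1-\frac\nu2\Big)L^{2-\nu}\frac{|y|^\nu}{|x|^2},
\end{equation}
where $C$ does not depend on $L$.

\subsection{No blow-up away from the origin}

\begin{lem}\label{crude}
We have $u\le C(\tau+g(x))^{-1/(p-1)}$ on $\R^N\times[0,T)$. Moreover, $u\ge1$ near $(0,T)$.
\end{lem}

\begin{proof}
Take $\nu=q$ and $\theta\in(0,1]$. On $\{|y|\ge L\}$, put
\[
\underline U=(p-1)\tau+\theta g\,(1+\chi).
\]
Then $|\nabla\underline U|\le C\theta g/|x|$, so $|\nabla\underline U|^2/\underline U\le C\theta g/|x|^2\le C$. The quadratic part of $F$ is therefore dominated by the other part, and
\[
F(\underline U,\nabla\underline U)\le C|\nabla\underline U|^q\tau^{-q/2}\le C\Big(\frac{\theta g}{|x|^2}\Big)^q|y|^q\le C\,\frac{\theta g}{|x|^2}\,|y|^q.
\]
By \eqref{chi},
\[
\partial_t\underline U-\Delta\underline U+(p-1)+F(\underline U,\nabla\underline U)\le\frac{\theta g}{|x|^2}\,|y|^q\Big(C-\Big(1-\frac q2\Big)L^{2-q}\Big).
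\]
Fix $L\ge R$, independent of $\theta$, so large that the right side is negative. By \eqref{eqU}, $\overline u=\underline U^{-1/(p-1)}$ is then a supersolution of \eqref{eq} in $\{|y|\ge L\}$.

Property (a) gives $u\le((p-1)\tau+c\,\tau\ep(s))^{-1/(p-1)}$ for $|y|\ge L$ and $t\ge t_1$, where $t_1$ is close to $T$. Now $g$ is bounded, and $g\le C\tau\ep(s)$ on $|y|=L$. So for $\theta$ small, $u\le\overline u$ on the parabolic boundary of $\{|y|\ge L,\ t\ge t_1\}$, and hence inside. For $|y|\le L$, the upper bound follows from (b) and $g\le C\tau$. For $t\le t_1$ it is obvious.

For the lower bound, (b) covers the region $|y|\le1$. Let $|y|\ge1$ with $x$ small, and put $t_0=T-|x|^2\le t$. By (b), $u(\cdot,t_0)\ge\frac\kappa2|x|^{-2/(p-1)}$ on the ball of center $x$ and radius $|x|$. Since $u$ is bounded from below, $\partial_tu\ge\Delta u-C$. As $t-t_0\le|x|^2$, the heat kernel formula gives $u(x,t)\ge c|x|^{-2/(p-1)}-C\ge1$.
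\end{proof}

Thus $u$ is bounded on $\{|x|\ge r\}\times[0,T)$ for each $r>0$. By (S2), $\nabla u$ is bounded there too, and $u(t)$ converges in $C^1(\{|x|\ge r\})$ as $t\to T$.

\subsection{Propagation of the inner estimates}
Set
\[
\sigma=-\log(|x|^2+\tau),\qquad \gamma=b\sigma^{-2\beta},\qquad \Theta=(p-1)\tau+\gamma\,(|x|^2-2N\tau).
\]
In this subsection $\omega$ stands for $\omega(\sigma)$. Note that $\gamma^{q-1}\le C/\sigma\le C\omega$. Fix $r_0>0$ so small that $u\ge1$ and $\sigma\ge3$ on
\[
\cQ=\{|x|\le r_0,\ 0<\tau\le r_0^2\},\qquad\text{and let}\qquad \cD=\cQ\cap\{|y|\ge1\}.
\]
The function $U=u^{1-p}$ solves \eqref{eqU} in $\cQ$. Away from $(0,T)$, the functions $U$, $1/U$ and $\nabla U$ are bounded in $\cQ$.

We have $U=(p-1)\tau(1-v/\kappa)^{1-p}$ and $\sigma=s-\log(1+|y|^2)$. So (b) and \eqref{ids} give, for each $L$,
\begin{equation}\label{innU}
|U-\Theta|\le C_L\gamma\omega\tau,\qquad |\nabla U-2\gamma x|\le C_L\gamma\omega\sqrt\tau\qquad\text{on }\cQ\cap\{|y|\le L\}.
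\end{equation}
The next lemma extends such bounds to all of $\cQ$.

\begin{lem}[Propagation]\label{propag}
Let $h$ be one of the functions $\gamma\omega|x|^2$, $\gamma\omega|x|$, $\gamma|x|$, and let $\nu\in[q,2)$. Let $Z\in C^{2,1}(\cD)$ satisfy
\[
\partial_tZ-\Delta Z\le K|y|^\nu\left(\frac{|\nabla Z|}{|x|}+\frac{|Z|+h}{|x|^2}\right).
\]
Suppose that $Z$ is bounded on $|x|=r_0$ and that, for each $L$, $Z\le C_Lh$ on $\cD\cap\{|y|\le L\}$. Then $Z\le Ch$ in $\cD$.
\end{lem}

\begin{proof}
In $\cD$ we have $|x||\nabla h|+|x|^2(|\Delta h|+|\partial_th|)\le Ch$. Let $\Phi=A_1h\,(2-\chi)$ with $A_1\ge1$. By \eqref{chi}, on $\cD\cap\{|y|\ge L\}$,
\[
\partial_t\Phi-\Delta\Phi-K|y|^\nu\left(\frac{|\nabla\Phi|}{|x|}+\frac{\Phi+h}{|x|^2}\right)\ge A_1h\,\frac{|y|^\nu}{|x|^2}\Big(\Big(1-\frac\nu2\Big)L^{2-\nu}-C(1+K)\Big).
\]
Fix $L$ so that the right side is positive. The parabolic boundary of $\cD\cap\{|y|\ge L\}$ lies in $\{|y|=L\}\cup\{|x|=r_0\}$. Choose $A_1$ so that $Z<\Phi$ there.

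If $Z$ reached $\Phi$, then at a first contact point we would have $Z=\Phi$, $\nabla Z=\nabla\Phi$ and $(\partial_t-\Delta)Z\ge(\partial_t-\Delta)\Phi$. This contradicts the two differential inequalities. Hence $Z<\Phi\le2A_1h$ on $\cD\cap\{|y|\ge L\}$.
\end{proof}

We now prove item (iii). Write $X=|\nabla U|^2/U$.

\medskip
{\bf Step 1: Upper bound on $U$.} In $\cD$ we have $|x||\nabla\gamma|+|x|^2(|\Delta\gamma|+|\partial_t\gamma|)\le C\gamma/\sigma$. Therefore $Z=U-\Theta$ satisfies
\begin{equation}\label{eqZ}
\partial_tZ-\Delta Z=-F+O(\gamma/\sigma).
\end{equation}
Since $F\ge0$, \eqref{innU} and Lemma \ref{propag} give $Z\le C\gamma\omega|x|^2$ in $\cD$. Combining this with \eqref{innU} and Lemma \ref{crude}, we obtain
\begin{equation}\label{comp}
U\asymp\tau+g(x)\asymp\tau+\gamma|x|^2\qquad\text{in }\cQ.
\end{equation}

\medskip
{\bf Step 2: A first bound on the gradient.} Let $(\bar x,\bar t)$ be close to $(0,T)$, and put $\bar\tau=T-\bar t$ and $m=\bar\tau+g(\bar x)$. Near the origin, $\sqrt g$ is $\frac12$-Lipschitz. So \eqref{comp} shows that $U\asymp m$ on the cylinder $\{|x-\bar x|<\sqrt m,\ \bar t-m<t\le\bar t\}$. By \eqref{scal} and (S2), the function
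\begin{equation}\label{resc}
\psi(\xi)=m^{-1}U(\bar x+\sqrt m\,\xi,\bar t)
\end{equation}
is bounded in $C^{1,1/2}(B_{1/2})$, uniformly in $(\bar x,\bar t)$. Since $X(\bar x,\bar t)\asymp|\nabla\psi(0)|^2$, we get $X\le C$ in $\cQ$. In particular $F\le CX^{q/2}$.

\medskip
{\bf Step 3: Lower bound on $U$.} In $\cD$ we have $|\nabla\Theta|\le C\gamma|x|$ and $U\ge c\tau$. Where $|\nabla U|\le2|\nabla\Theta|$,
\[
F\le C\gamma^q|y|^q\le C\gamma\omega|y|^q.
\]
Elsewhere $|\nabla U|\le2|\nabla Z|$, and
\[
F\le CX^{1/2}\le C|y|\,|\nabla Z|/|x|.
\]
By \eqref{eqZ}, Lemma \ref{propag} applies to $-Z$. Together with Step 1 and \eqref{innU}, this gives
\begin{equation}\label{Usharp}
|U-\Theta|\le C\gamma\omega\,(|x|^2+\tau)\qquad\text{in }\cQ,
\end{equation}
which is the first estimate in (iii).

\medskip
{\bf Step 4: Smallness of $X$.} We return to \eqref{resc}. For $|x-\bar x|\le\frac12\sqrt m$ we have $|x|+\sqrt{\bar\tau}\asymp|\bar x|+\sqrt{\bar\tau}$. On this ball, at time $\bar t$, it follows from \eqref{comp} and \eqref{Usharp} that
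\[
|\nabla\Theta|\le C\sqrt{\gamma m},\qquad |U-\Theta|\le C\omega m,
\]
with $\gamma$ and $\omega$ evaluated at $(\bar x,\bar t)$. So the oscillation of $\psi$ on $B_{1/2}$ is at most $C(\sqrt\gamma+\omega)$. Interpolating with the $C^{1,1/2}$ bound, we get $|\nabla\psi(0)|\le C(\sqrt\gamma+\omega)^{1/3}$. Since $\omega$ is bounded by a positive power of $\gamma$, there is $\vartheta\in(0,\frac12)$ such that
\begin{equation}\label{small}
X^{q/2}\le C\gamma^\vartheta\qquad\text{in }\cQ.
\end{equation}

\medskip
{\bf Step 5: Asymptotics of the gradient.} The function $G=\partial_iU$ solves
\[
\partial_tG-\Delta G=-F_P\cdot\nabla G-F_U\,G.
\]
Since $X\le C$, the coefficients satisfy
\[
|F_P|\le CX^{\frac{q-1}2}U^{-\frac12},\qquad |F_U|\le CX^{\frac q2}U^{-1}.
\]
By \eqref{comp}, $U\ge c\,\tau^{1-\vartheta}(\gamma|x|^2)^\vartheta$. With \eqref{small}, this gives in $\cD$
\[
|F_P|\le C\frac{|y|}{|x|},\qquad |F_U|\le C\frac{|y|^{2-2\vartheta}}{|x|^2}.
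\]
Apply Lemma \ref{propag} to $\pm G$, with $h=\gamma|x|$ and $\nu=\max(q,2-2\vartheta)$. We obtain $|\nabla U|\le C\gamma|x|$ in $\cD$.

We insert this bound in the estimates for the coefficients, and use $U\ge c\tau$ and $U\ge c\gamma|x|^2$. This gives
\[
|F_P|\le C\gamma^{q-1}\frac{|y|^q}{|x|},\qquad |F_U|\le C\gamma^{q-1}\frac{|y|^q}{|x|^2}.
\]
We also have $(\partial_t-\Delta)(\gamma x_i)=O(\gamma/(\sigma|x|))$ and $|\nabla(\gamma x_i)|\le C\gamma$. Hence $Z=G-2\gamma x_i$ satisfies
\[
|\partial_tZ-\Delta Z|\le C|y|^q\left(\frac{|\nabla Z|}{|x|}+\frac{|Z|+\gamma\omega|x|}{|x|^2}\right).
\]
By \eqref{innU} and Lemma \ref{propag} applied to $\pm Z$, we conclude that $|\nabla U-2\gamma x|\le C\gamma\omega(|x|+\sqrt\tau)$ in $\cQ$. This completes the proof of (iii).

\subsection{Proof of Theorem \ref{th1}}

\begin{proof}[End of the proof of Proposition \ref{outer}]
Item (iv) follows by letting $t\to T$ in (iii), since $\nabla u=-\frac1{p-1}u\,\nabla U/U$.

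For (i), let $z=y/s^\beta$. Suppose first that $|z|\le s^{p+1}$. Then $\sigma=s+O(\log s)$, and $\log s/s=O(\omega(s))$. So (iii) gives
\[
w^{1-p}=(p-1+b|z|^2)\big(1+O(\omega(s))\big),\qquad \nabla_z(w^{1-p})=2bz+O\big(\omega(s)(1+|z|)\big).
\]
As $(1+|z|)\varphi^0(z)^p$ is bounded, (i) holds in this region.

Suppose next that $|z|\ge s^{p+1}$. Then $\varphi^0$ and $\nabla\varphi^0$ are $O(1/s)$, and it suffices to show the same for $w$ and $\nabla_zw$. If $|x|\le r_0$, \eqref{comp} gives $w^{1-p}\ge c|z|^2$, and $X\le C$ gives $|\nabla_zw|\le Cs^\beta w^{(p+1)/2}$. Hence
\[
w\le C|z|^{-\frac2{p-1}}=O(1/s),\qquad |\nabla_zw|\le Cs^\beta|z|^{-2\beta}=O(1/s).
\]
If $|x|\ge r_0$, then $u$ and $\nabla u$ are bounded, so $w$ and $\nabla_zw$ are exponentially small in $s$. This proves (i).

Finally, $\nabla_xu=(\tau s)^{-\beta}\nabla_zw$, because $\frac1{p-1}+\frac12=\beta$. So (ii) follows from (i) and the bounds noted after Lemma \ref{crude}. Proposition \ref{outer}, and with it Theorem \ref{th1}, is proved.
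\end{proof}

\section{Stability}\label{s6}

\subsection{Strategy of the proof}
Admissibility survives small perturbations. So Theorem \ref{th2} will follow from Propositions \ref{main} and \ref{outer} once we know that \eqref{P} produces an admissible sequence.

\begin{prop}\label{enter}
If $u$ satisfies \eqref{P}, there are $s_n\to\infty$ such that $(w(s_n),\ep(s_n))$ is admissible.
\end{prop}

\subsection{Behavior of solutions having the profile}

\begin{proof}[Proof of Proposition \ref{enter}]
All the symbols $o(\cdot)$ refer to $s\to\infty$ and are uniform in $y$. By \eqref{P}, $-o(1)\le w\le\kappa+o(1)$. By (S2), $w(s)$ is bounded in $C^{1,1/2}(\R^N)$. Interpolating with \eqref{P}, we get $|\nabla w|=o(1)$. Hence $\|v\|_1\to0$, and Lemma \ref{dyn} applies for large $s$.

\medskip
{\bf Step 1: A lower bound.} Since $\cN\ge0$, we have $v(s+\ell)\le e^{\ell\cL}v(s)$ for $\ell>0$. By Mehler's formula with $\ell=2\beta\log s$, for $|\xi|=1$,
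\[
v(s^\beta\xi,\,s+2\beta\log s)\le s^{2\beta}\int v\big(\xi+\sqrt{1-s^{-2\beta}}\,y,\,s\big)\rho(y)\,dy.
\]
By \eqref{P}, the left side tends to $\kappa-(p-1+b)^{-1/(p-1)}>0$, uniformly in $\xi$. On the right we write $v=Q_M+\zeta$. The contribution of $Q_M$ to the integral is $\xi\cdot M\xi-2s^{-2\beta}\tr M$. The contribution of $\zeta$ is at most $C\int|\zeta|e^{|y|/2}\rho\le C\|\zeta\|$. Since $M\to0$, we obtain
\begin{equation}\label{low}
c\,\ep(s)\le\lm(s)+C\|\zeta(s)\|\qquad\text{for large }s.
\end{equation}

\medskip
{\bf Step 2: The null modes dominate.} We use the dichotomy argument of \cite{FK,MZ98}. Let
\[
Y_+=|v_+|^2,\qquad Y_0=\|Q_M\|^2,\qquad S=Y_++Y_0+E\asymp\|v\|_1^2.
\]
On $\{v_-<0\}$ we have $-o(1)\le v<\Pi$, and so $v^2\le\Pi^2+o(1)|v|$. Also $|\nabla v|^q\le o(1)|\nabla v|$. Hence $J=o(S)$, and Lemma \ref{dyn}(i)--(ii) gives
\[
Y_+'\ge Y_+-o(S),\qquad |Y_0'|=o(S),\qquad E'\le-cE+o(S).
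\]
Fix $\theta\in(0,1)$, and let $s$ be large.

Wherever $\Psi_1=Y_+-\theta(Y_0+E)$ is nonnegative, we have $S\le C_\theta Y_+$, and so $\Psi_1'\ge\frac12\Psi_1$. Since $\Psi_1$ is bounded, it cannot be positive at any large time. Thus $Y_+\le\theta(Y_0+E)$.

Wherever $\Psi_2=E-\theta Y_0$ is nonnegative, we now have $S\le C_\theta E$. There, both $E'$ and $\Psi_2'$ are at most $-\frac c2E$. If $\Psi_2$ were positive for all large $s$, then $S$ would decay exponentially, contrary to \eqref{low}. So $\Psi_2\le0$ at some large time, and it stays nonpositive afterwards.

Since $\theta$ is arbitrary, $\|\zeta\|_1=o(|M|)$.

\medskip
{\bf Step 3: Size of the null modes.} By \eqref{low} and Step 2, $M\neq0$ and $\lm\ge-o(|M|)$. Hence $|M|=\lM$ and $\cR=o(\lM^q)$. Lemma \ref{dyn}(iii) gives $(\lM^{1-q})'\ge k-o(1)$, so $\lM\le2\ep$ for large $s$. It follows that $\|\zeta\|_1=o(\ep)$. By \eqref{low} and Lemma \ref{dyn}(iv),
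\begin{equation}\label{Mb}
c\,\ep I\le M\le2\ep I,\qquad \|\zeta\|_{W^{1,\infty}(B_L)}=o(\ep)\quad\text{for each }L.
\end{equation}

\medskip
{\bf Step 4: Estimates for large $|y|$.} Let $Z$ be one of the functions $v$, $\pm\partial_iv$, $\ep-v$. We claim that, for large $s$,
\begin{equation}\label{sub}
\partial_sZ\le\cL Z+\tfrac18Z+|\nabla Z|\qquad\text{wherever }Z>0.
\end{equation}
For $Z=v$ this follows from $\cN\ge0$. For $Z=\pm\partial_iv$, we have
\[
\partial_sZ=\cL Z+\Big(p|w|^{p-1}-\frac p{p-1}-\frac12\Big)Z+\mu q|\nabla w|^{q-2}\nabla w\cdot\nabla Z,
\]
where the bracket is negative and the drift is $o(1)$. For $Z=\ep-v$, we have
\[
\partial_sZ=\cL Z+\ep'-\ep+B(v)+\mu|\nabla Z|^q.
\]
Where $Z>0$ we have $|v|=o(1)$, so $B(v)\le o(1)(Z+\ep)$. This proves \eqref{sub}.

Let $\Phi=\alpha(s)|y|^3$, with $\alpha>0$ and $\alpha'\ge-\alpha/8$. Then
\[
\partial_s\Phi-\cL\Phi-\tfrac18\Phi-|\nabla\Phi|\ge\alpha\big(\tfrac14|y|^3-3|y|^2-3(N+1)|y|\big)>0\qquad\text{for }|y|\ge R,
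\]
provided $R$ is large. By \eqref{Mb}, we may enlarge $R$ so that $v\ge\ep$ on $|y|=R$ for all $s\ge s_1$, with $s_1$ large. Each $Z$ is bounded. So, by considering a first contact point, $Z<\Phi$ in $\{|y|\ge R,\ s\ge s_1\}$ as soon as this holds on the parabolic boundary.

Take $\alpha=K\ep(s)$ for $Z=v$ and $Z=\pm\partial_iv$, and $\alpha=Ke^{-s/8}$ for $Z=\ep-v$, with $K$ large. By \eqref{Mb}, the boundary inequalities hold. We obtain, for $|y|\ge R$,
\[
\ep-Ke^{-s/8}|y|^3\le v\le K\ep|y|^3,\qquad |\nabla v|\le CK\ep|y|^3.
\]
For large $s$, the first inequality gives $v\ge\ep/2$ when $R\le|y|\le s^\beta$. When $|y|\ge s^\beta$, the same bound follows from \eqref{P}.

\medskip
By \eqref{Mb}, we can choose $s_n\to\infty$ such that $M(s_n)/\ep(s_n)$ converges to a positive definite matrix $H$. Conditions (A1)--(A3) have now all been verified.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th2}}
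Let $W_n=\hat w(s_n)$ and $\ep_n=\ep(s_n)$ be given by Proposition \ref{enter}. We claim that, for $n$ large, every $W$ with $\|W-W_n\|_{W^{1,\infty}}\le\ep_n^2$ generates a solution having the inner behavior at some $(T,a)$ with $|T-1|+|a|\le1$. If not, there would be counterexamples along a subsequence. Since $W_n\ge-o(1)$, they would again form an admissible sequence, contrary to Proposition \ref{main}.

Fix such an $n$, and put $\ell=e^{-s_n/2}$ and $t_n=\hat T-\ell^2$. By (S1), if $u_0$ is close enough to $\hat u_0$ in $W^{1,\infty}$, the function
\[
W=\ell^{2/(p-1)}u(\hat a+\ell\,\cdot\,,t_n)
\]
is within $\ep_n^2$ of $W_n$. By the claim and \eqref{scal}, $u$ has the inner behavior at some $(T(u_0),a(u_0))$ with
\[
|T(u_0)-\hat T|\le\ell^2,\qquad |a(u_0)-\hat a|\le\ell.
\]
By Proposition \ref{outer}, $u$ satisfies (i)--(iv). In particular, $T(u_0)$ is its blow-up time and $a(u_0)$ is its only blow-up point, so they do not depend on $n$.

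Since $n$ can be taken arbitrarily large, $(T(\hat u_0),a(\hat u_0))=(\hat T,\hat a)$, and $(T(u_0),a(u_0))\to(\hat T,\hat a)$ as $u_0\to\hat u_0$. Theorem \ref{th2} is proved. \qed

\end{document}
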